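\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{TV}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Moderate deviations for recursive stochastic algorithms\\ with finite variance noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the logarithmic asymptotics of the moderate deviations of a recursive stochastic process with Lipschitz drift, when the noise is only assumed to have uniformly integrable second moments. The scaling sequence is arbitrary. The tails of the noise may be arbitrarily irregular, provided they vary continuously with the state in a logarithmic sense. The answer is a control problem in which a quadratic cost competes with an explicit cost for jumps. It yields necessary and sufficient conditions for the moderate deviation principle, and sample path asymptotics for Weibull noise at and beyond the scale where that principle fails.
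\end{abstract}

\section{Introduction}

This paper concerns the $\R^d$-valued recursion
\begin{equation}\label{rec}
X^n_{i+1}=X^n_i+\frac1n b(X^n_i)+\frac1n\upsilon_i(X^n_i),
\end{equation}
driven by independent copies $\upsilon_i$ of a centered random vector field. Let $X^{n,0}$ solve the recursion without noise, and interpolate both sequences linearly on the grid $\{i/n\}$. Given $a(n)\to0$ with $a(n)\sqrt n\to\infty$, put
\[
Y^n=a(n)\sqrt n\,(X^n-X^{n,0}).
\]
Dupuis and Johnson \cite{DJ} proved that $Y^n$ satisfies a large deviation principle with speed $a(n)^{-2}$ and a quadratic rate function. They assume a uniform exponential moment for the noise, weak continuity of its law in the state, and a smooth drift. We ask what happens when the noise has only the second moments that appear in their rate function, and the drift is only Lipschitz.

Theorem \ref{main} gives an answer for every sequence $a(n)$. The process can deviate through a small bias in many steps, at the usual quadratic cost. It can also jump, and a jump by $z$ costs
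\[
-\log\big[\,n(|z|\wedge1)\,P(\text{one step of $Y^n$ is close to }z)\big].
\]
Laplace functionals of the path are asymptotically given by the cheapest combination of the two mechanisms. The cost of a deviation of order one is read off from the tails of the noise, and may be far smaller than $a(n)^{-2}$. No regular variation or subexponentiality is assumed, and the number of jumps needed may tend to infinity. From this we deduce that, for nondegenerate noise, the moderate deviation principle holds if and only if one condition on the tails and one on the drift are met (Theorem \ref{crit}). We also obtain all three regimes for Weibull noise (Corollary \ref{weib}).

Two observations drive the proof. First, the exponential of the jump cost has a controlled integral against \emph{any} noise distribution, by a covering argument. One exponential inequality therefore handles the small and the large steps together. Second, a jump by $z$ can be given a private window of about $n(|z|\wedge1)$ steps in which to occur. This recovers exactly the entropy that the first estimate allows. Second moments force each jump to have a diverging cost, so the constant factors lost per jump in the two arguments do not matter.

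Our one further hypothesis, Condition \ref{tail}, says that the logarithms of the tails depend continuously on the state. It holds under the assumptions of \cite{DJ}, and for multiplicative noise with any finite variance law. Example \ref{ex2} shows that it cannot be omitted. Without it we prove one-sided bounds, a sufficient condition for the moderate deviation principle, and an exact criterion for that principle to hold uniformly in the initial condition (Corollary \ref{unif}). We do not obtain a criterion for a completely arbitrary kernel at a single initial point.

For sums of iid variables, the tail condition for the moderate deviation principle goes back to Ledoux \cite{Led}. Necessary and sufficient conditions, under monotonicity assumptions on the scaling, are in \cite{Led,EL,Arc}. Sufficient conditions for martingales are given in \cite{Puh,Dje,CDM}, and our sufficient condition is, in substance, the one found by Merlev\`ede and Peligrad \cite{MP} for independent triangular arrays. For smooth drift, the sufficiency half of Theorem \ref{crit} is thus close to known results. Outside the Gaussian range, the work we know of assumes regular tails. The transition for real Weibull sums is treated by Nagaev \cite{Nag} and by Brosset, Klein, Lagnoux and Petit \cite{BKLP}, and multivariate Weibull sums by Gantert, Prochno and Tuchel \cite{GPT}. Sample path results in which only jumps contribute are in \cite{Gan,BBRZ,SR} for random walks and in \cite{WR} for recursions. Truncation and exponential tilting are standard in this literature. Our use of uniformly continuous test functions corresponds to the extended large deviation principle of Borovkov and Mogulskii; it is shown in \cite{BBRZ} that the ordinary principle can fail in the Skorokhod topology. To our knowledge the general formula, the criterion for arbitrary $a(n)$, and the sample path result at the transition are new even for random walks.

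The results are stated in Section 2, and Section 3 proves the basic exponential inequality. The Laplace upper and lower bounds occupy Sections 4 and 5. Section 6 derives the results of Section 2 from them.

\section{Background and Notation}

Let $b$ be measurable and let $\mu_x$ be a stochastic kernel on $\R^d$. In (\ref{rec}), the conditional law of $\upsilon_i(X^n_i)$ given the past is $\mu_{X^n_i}$. We allow initial conditions $X^n_0=X^{n,0}_0=x^n_0\to x_0$. Write $A(x)=\int yy^T\mu_x(dy)$. Euclidean norms are denoted by $|\cdot|$, closed balls by $B(x,r)$, and the supremum norm on $[0,1]$ by $\|\cdot\|$.

\begin{condition}\label{basic}
The equation $\dot X^0=b(X^0)$, $X^0(0)=x_0$, has a solution on $[0,1]$, and its orbit $O=X^0([0,1])$ has a compact neighborhood $U$ with these properties.
\begin{itemize}
\item $b$ is Lipschitz on $U$.
\item $\mu_x$ has mean zero for $x\in U$, and
$\lim_{r\to\infty}\sup_{x\in U}\int_{|y|\ge r}|y|^2\mu_x(dy)=0$.
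\item $A$ is continuous at $X^0(t)$ for almost every $t$.
\end{itemize}
\end{condition}

Put $K_A=\sup_U|A|$ and $\sigma(t)=A^{1/2}(X^0(t))$. Fix a function $\tilde b$ on $\R^d$ that equals $b$ on $U$ and has supremum and Lipschitz constant at most some $K_b<\infty$. The Euler scheme for $\tilde b$ converges uniformly to $X^0$, so for large $n$ it stays in $U$ and equals $X^{n,0}$. Throughout, $n$ is taken large without further comment.

The second condition is expressed through
\[
f_\delta(x,y)=|y|^2\mu_x\big(B(y,\delta|y|)\big).
\]

\begin{condition}\label{tail}
For each $\delta\in(0,1/4]$ there is $\rho>0$ such that, for all $t\in[0,1]$, the ball $B(X^0(t),\rho)$ lies in $U$, and for all $x,x'$ in this ball and $|y|\ge1/\rho$,
\[
f_\delta(x,y)\ge e^{-\rho|y|}\quad\Longrightarrow\quad f_{2\delta}(x',y)\ge f_\delta(x,y)^{1+\delta}.
\]
\end{condition}

Under a uniform exponential moment the premise is never met for small $\rho$, so the condition holds. It also holds if $\upsilon_i(x)=\Sigma(x)\eta_i$, where $\Sigma$ is a continuous field of matrices of full column rank and $\eta_i$ is any centered vector with finite variance. In that case $f_\delta(x,y)\le f_{2\delta}(x',y)\le 1$ for nearby $x,x'$ and large $y$.

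We write $a=a(n)$ and
\[
h=a\sqrt n,\qquad \ell=\sqrt n/a,\qquad\text{so that}\quad h\ell=n,\quad \ell/h=a^{-2},\quad h\to\infty .
\]
A noise value $y$ moves $Y^n$ by $y/\ell$. For $E\subset U$ let $T_E(r)=\sup_{x\in E}\mu_x(|y|\ge r)$, and define
\begin{equation}\label{jdef}
j_E(n)=\inf_{a^2\le\theta\le1}\ \frac1\theta\log\frac1{n\theta\,T_E(\theta\ell)},
\qquad s_*(n)=\min\{a^{-2},\,j_O(n)\}.
\end{equation}
The expression under the infimum is roughly the cost of $1/\theta$ jumps of size $\theta$. Lemma \ref{cost} shows that $s_*(n)\to\infty$.

Let $\mathcal D$ be the space of c\`adl\`ag paths $[0,1]\to\R^d$ that vanish at $0$, with the Skorokhod metric
\[
d_J(\phi,\psi)=\inf_\lambda\max\{\|\phi\circ\lambda-\psi\|,\|\lambda-\mathrm{id}\|\},
\]
where $\lambda$ runs over the increasing homeomorphisms of $[0,1]$. Let $\mathcal F$ be the class of bounded, uniformly continuous $F:\mathcal D\to\R$ that are constant on $\{\|\phi\|>R\}$ for some $R\ge1$. The modulus of continuity of $F$ is $w_F$. Since jumps will survive in the limit, we also use the step version of $Y^n$,
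\[
Z^n(t)=Y^n\big(\lfloor nt+1/2\rfloor/n\big).
\]
It makes its steps at the times $\tau_i=(i+1/2)/n\in(0,1)$, $0\le i<n$.

The rescaled drift is
\[
\beta_n(t,y)=h\big[\tilde b(X^{n,0}(t)+y/h)-\tilde b(X^{n,0}(t))\big].
\]
It is $K_b$-Lipschitz in $y$ and vanishes at $y=0$. For $m\in\mathcal D$, let $\phi=\Gamma_nm$ solve
\begin{equation}\label{gam}
\phi(t)=\int_0^t\beta_n(r,\phi(r))\,dr+m(t).
\end{equation}

\begin{definition}
A \emph{control} $\pi$ consists of $u\in L^2([0,1]:\R^d)$, times $0<t_1<\dots<t_N<1$ with $N\ge0$, and jumps $z_1,\dots,z_N\in\R^d$ with $|z_k|\ge a^2$. Put
\[
m_\pi(t)=\int_0^t\sigma(r)u(r)\,dr+\sum_{t_k\le t}z_k,
\qquad
c^\delta_n(x,z)=-\log\Big[n(|z|\wedge1)\,\mu_x\big(B(\ell z,\delta\ell|z|)\big)\Big].
\]
Given a speed $s=s(n)$, define
\begin{align}
W_n(F)&=-\frac1s\log\E\, e^{-sF(Z^n)},\notag\\
V^\delta_n(F)&=\inf_\pi\Big\{F(\Gamma_nm_\pi)+\frac1{2sa^2}\int_0^1|u|^2dt+\frac1s\sum_{k=1}^Nc^\delta_n(X^0(t_k),z_k)\Big\}.\label{Vdef}
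\end{align}
The sum of the last two terms in braces is the \emph{cost} of $\pi$.
\end{definition}

\begin{theorem}\label{main}
Assume Conditions \ref{basic} and \ref{tail}. If $s\to\infty$ and $s=O(s_*)$, then for all $F\in\mathcal F$
\begin{equation}\label{formula}
\lim_{\delta\downarrow0}\ \limsup_{n\to\infty}\ \big|W_n(F)-V^\delta_n(F)\big|=0 .
\end{equation}
Moreover, unless $\sigma=0$ a.e., $-\log P(\|Y^n\|\ge r)\asymp s_*(n)$ for every $r>0$.
\end{theorem}

The last assertion shows that $s_*$ is the correct speed. The control problem depends on $n$, as it must when the tails are irregular.

We say that the \emph{moderate deviation principle} (MDP) holds if $Y^n$ satisfies the large deviation principle on $C([0,1]:\R^d)$ with speed $a^{-2}$ and some rate function with compact level sets. Consider the two requirements
\begin{align}
&a^2j_E(n)\to\infty,\tag{G$_E$}\\
&\lim_{n\to\infty}\int_0^t\beta_n(r,y)\,dr\ \text{ exists for all $t$ and $y$}.\tag{D}
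\end{align}
Under (D) the limit equals $\int_0^t\beta(r,y)dr$ for a function $\beta$ that is Lipschitz in $y$ (Lemma \ref{drift}). We then define $\Gamma$ by (\ref{gam}) with $\beta$ in place of $\beta_n$, and set
\[
I_\beta(\phi)=\inf\Big\{\frac12\int_0^1|u|^2dt:\ \phi=\Gamma\Big(\int_0^\cdot\sigma u\Big)\Big\}.
\]
If $b$ is $C^1$, then (D) holds with $\beta(t,y)=Db(X^0(t))y$, and $I_\beta$ is the rate function of \cite{DJ}. If $x^n_0=x_0$, then $\|X^{n,0}-X^0\|=O(1/n)$, and it is enough that $b$ have one-sided directional derivatives at $X^0(t)$ for a.e.\ $t$.

\begin{theorem}\label{crit}
Assume Condition \ref{basic}.
\begin{itemize}
\item[(a)] Suppose that (D) holds, and that either (G$_U$) holds, or Condition \ref{tail} and (G$_O$) hold. Then the MDP holds with rate function $I_\beta$.
\item[(b)] Suppose that Condition \ref{tail} and the MDP hold. Then (G$_O$) holds. If $\sigma(t)$ is invertible for a.e.\ $t$, then (D) holds as well.
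\end{itemize}
\end{theorem}

For monotone scalings, (G$_E$) reduces to the condition of \cite{Led}.

\begin{proposition}\label{ledoux}
Let $E\subset U$.
\begin{itemize}
\item[(a)] If $h(n)$ is nondecreasing, then (G$_E$) is equivalent to
\begin{equation}\label{L}
a^2\log\big(nT_E(\ell)\big)\to-\infty .
\end{equation}
\item[(b)] (G$_E$) holds for every sequence $a(n)$ if and only if $T_E(r)\le Ce^{-\lambda r}$ for some $C,\lambda>0$ and all $r$.
\end{itemize}
\end{proposition}

Thus Theorem \ref{crit} contains the theorem of \cite{DJ}. Under Condition \ref{tail}, it also shows that an exponential moment along the orbit is necessary for the MDP to hold at all scales. The next criterion does not use Condition \ref{tail}.

\begin{corollary}\label{unif}
Suppose that $b$ is $C^1$ and Lipschitz, all $\mu_x$ are centered, $A$ is continuous, $\int|y|^{2+\eps}\mu_x(dy)$ is locally bounded for some $\eps>0$, and $h(n)$ is nondecreasing. Then the MDP holds for every convergent sequence $x^n_0$ if and only if (\ref{L}) holds for every compact $E\subset\R^d$.
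\end{corollary}

When the tails are regular, the control problem has a limit. Let $0<\gamma<1$. Let $q(x,z)$ be continuous on $U\times\R^d$, positive for $z\ne0$, and positively homogeneous of degree $\gamma$ in $z$. We call the noise \emph{Weibull} if
\begin{equation}\label{wb}
\lim_{\delta\downarrow0}\ \limsup_{|y|\to\infty}\ \sup_{x\in U}\Big|\frac{-\log\mu_x(B(y,\delta|y|))}{q(x,y)}-1\Big|=0 .
\end{equation}

\begin{corollary}\label{weib}
Assume Condition \ref{basic}, (D) and (\ref{wb}), and let $a^2\ell^\gamma\to\chi\in[0,\infty]$. If $\chi=\infty$, the MDP holds. If $\chi<\infty$, then for every bounded uniformly continuous $F$ on $\mathcal D$,
\[
\lim_{n\to\infty}-\ell^{-\gamma}\log\E\, e^{-\ell^\gamma F(Z^n)}
=\inf\Big\{F(\Gamma m)+\frac12\int_0^1|u|^2dt+\sum_{k=1}^Nq(X^0(t_k),z_k)\Big\}.
\]
Here $m=\sqrt\chi\int_0^\cdot\sigma u+\sum_kz_k1_{[t_k,1]}$, and the infimum is over all $u\in L^2$, $N\ge0$, $0<t_1<\dots<t_N<1$ and $z_k\neq0$.
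\end{corollary}

The transition occurs at $a(n)\asymp n^{-\gamma/(4-2\gamma)}$. In the next two examples $d=1$, $b=0$ and $x^n_0=0$.

\begin{example}[(\ref{L}) is not sufficient for general scalings]
Take $n_1$ large and $n_{k+1}=n_k^4$. Let $\mu_x=\mu$ be symmetric, with mass $\exp(-n_k^{0.3})$ at each of $\pm n_k^{0.7}$ and the remaining mass at $\pm1$. Let $\ell(n)=\max\{n^{0.6},n_k^{0.9}\}$ for $n_k\le n<n_{k+1}$. For such $n$ we have $a^{-2}\le n_{k+1}^{0.2}$ and $T_O(\ell)\le3\exp(-n_{k+1}^{0.3})$, so (\ref{L}) holds. But at $n=n_k$, the choice $\theta=n^{-0.2}$ gives $j_O\le n^{0.5}$, whereas $a^{-2}=n^{0.8}$. By Theorem \ref{crit} the MDP fails.
\end{example}

\begin{example}[Condition \ref{tail} cannot be omitted]\label{ex2}
For $|x|\le1$ let $\mu_x=(1-|x|)\mu'+|x|\mu''$. Here $\mu'$ is uniform on $\{\pm1\}$, and $\mu''$ is symmetric with variance one and tails of order $r^{-3}$. On the orbit $O=\{0\}$ the noise is bounded, so (\ref{formula}) would give the MDP for every $a(n)$. However $|X^n_1|=1/n$, so the second step of $Y^n$ has size at least $1$ with probability at least $cn^{-4}$. If $a^2\log n\to0$, this rules out the MDP (see (\ref{tight})).
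\end{example}

We now describe the proof of Theorem \ref{main}. Multiplying $s$ by a constant and dividing $F$ by the same constant only rescales $W_n$ and $V^\delta_n$. Adding a constant to $F$ shifts both. We may therefore assume, in Sections 3--5, that
\[
s\to\infty,\qquad s\le s_*,\qquad 0\le F\le L,\qquad\text{and we put}\quad\kappa=sa^2\le1 .
\]
Let
\[
\rho_n=h^{-1/2}+\|X^{n,0}-X^0\|+K_b/n\to0 ,
\]
and let $\rho>0$ be any number such that all the balls $B(X^0(t),\rho)$ lie in $U$. Define $\underline V^\delta_n$ and $\overline V^{\delta,\rho}_n$ by (\ref{Vdef}), with $c^\delta_n(X^0(t_k),z_k)$ replaced respectively by
\[
\inf_{x\in B(X^0(t_k),\rho_n)}c^\delta_n(x,z_k)\qquad\text{and}\qquad\sup_{x\in B(X^0(t_k),\rho)}c^\delta_n(x,z_k).
\]
All three values are at most $F(0)\le L$. Using only Condition \ref{basic}, we will prove for $\delta\in(0,1/2]$ that
\begin{align}
\liminf_{n\to\infty}\big[W_n(F)-\underline V^\delta_n(F)\big]&\ge0,\label{upper}\\
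\limsup_{n\to\infty}\big[W_n(F)-\overline V^{\delta,\rho}_n(F)\big]&\le w_F(C_F\delta),\label{lower}
\end{align}
where $C_F$ does not depend on $\delta$ or $\rho$. Both proofs use the following objects.

\begin{construction}\label{con}
Modify (\ref{rec}) by using the drift $\tilde b$ and drawing the $i$th noise $\upsilon_i$ from $\mu_{\xi_i}$, where
\[
\xi_i=\begin{cases}X^n_i&\text{if }|X^n_i-X^0(\tau_i)|\le\rho_n,\\ X^0(\tau_i)&\text{otherwise.}\end{cases}
\]
This has no effect up to and including the first step at which $|Y^n(i/n)|>R$, since $R\le h^{1/2}$. Hence it does not change the law of $F(Z^n)$. Put $\zeta_i=\upsilon_i/\ell$, and let $\nu_x$ be the image of $\mu_x$ under $y\mapsto y/\ell$. Define
\[
M(t)=\sum_{\tau_i\le t}\zeta_i,\qquad G(t)=\sum_{\tau_i\le t}\zeta_i1_{\{|\zeta_i|\le1/s\}},\qquad
S=\sum_{i:\,|\zeta_i|>1/s}c^\delta_n(\xi_i,\zeta_i).
\]
\end{construction}

Let $\mathcal A=\mathcal A(p,K)$ be the set of functions $\alpha:(0,1]\to\R^d$ that are constant on each interval $I_k=((k-1)/p,k/p]$, and whose vector of values in $\R^{pd}$ has norm at most $K$. For $g\in\mathcal D$, the integral $\int\langle\alpha,dg\rangle$ is the scalar product of this vector with the vector of increments of $g$ over the $I_k$. Put
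\[
Q_n(\alpha)=\frac\kappa2\int_0^1|\sigma\alpha|^2dt,\qquad g^\alpha(t)=\kappa\int_0^t\sigma^2\alpha\,dr .
\]

\begin{theorem}\label{key}
Assume Condition \ref{basic}. For fixed $\delta\in(0,1/2]$, $\eps\in(0,1)$ and $\alpha\in\mathcal A$,
\[
\E\exp\Big\{s\int\langle\alpha,dG\rangle+(1-\eps)S\Big\}\le\exp\big\{s\,[Q_n(\alpha)+o(1)]\big\}.
\]
\end{theorem}

\section{Proof of Theorem \ref{key}}

We start with the jump cost. Put
\[
\eps_n=\frac1n+\sup_{x\in U}\int_{|y|\ge h/2}|y|^2\mu_x(dy),\qquad\omega_n=\log\frac1{4\eps_n}\to\infty .
\]

\begin{lemma}\label{cost}
We have $j_U(n)\ge\omega_n$. For $x\in E\subset U$, $\delta\in(0,1/2]$ and $|z|\ge a^2$,
\begin{align}
c^\delta_n(x,z)&\ge\omega_n+2\log(|z|\vee1),\label{c1}\\
c^\delta_n(x,z)&\ge\tfrac14\min\{j_E(n),\,\omega_na^{-2}\}\,(|z|\wedge1).\label{c2}
\end{align}
For $\eps\in(0,1)$ there is $C_{\delta,\eps}<\infty$ such that, for all $x\in U$ and $\theta\in[a^2,1]$,
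\begin{equation}\label{c3}
n\theta\int_{|z|\ge\theta}e^{(1-\eps)c^\delta_n(x,z)}\,\nu_x(dz)\le C_{\delta,\eps}\,e^{-\eps\omega_n}.
\end{equation}
\end{lemma}

\begin{proof}
By Chebyshev's inequality, $n\theta T_U(\theta\ell)\le\eps_na^2/\theta\le\eps_n$ for $\theta\ge a^2$. This gives the bound on $j_U$. The ball $B(\ell z,\delta\ell|z|)$ lies in $\{|y|\ge\ell|z|/2\}$, and $\ell|z|\ge h$. Hence
\[
e^{-c^\delta_n(x,z)}\le\frac{4\eps_na^2(|z|\wedge1)}{|z|^2}\le\frac{4\eps_n}{(|z|\vee1)^2},
\]
which is (\ref{c1}).

If $|z|<2a^2$, then (\ref{c2}) follows from (\ref{c1}). Otherwise take $\theta=(|z|\wedge1)/2$ in (\ref{jdef}), which gives $c^\delta_n\ge\theta j_E-\log2$. Since also $c^\delta_n\ge\omega_n\ge\log2$, we get $2c^\delta_n\ge\theta j_E$.

For (\ref{c3}), put $\theta_k=2^k\theta$, $k\ge0$. Partition each shell $\{\theta_k\le|z|<2\theta_k\}$ into at most $C_\delta$ Borel sets of diameter at most $\delta\theta_k$. If $\Delta$ is such a set and $z\in\Delta$, then $\Delta\subset B(z,\delta|z|)$. Therefore, when $\nu_x(\Delta)>0$,
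\[
e^{c^\delta_n(x,z)}\le\frac1{n(\theta_k\wedge1)\nu_x(\Delta)} .
\]
Bounding $e^{-\eps c^\delta_n}$ by (\ref{c1}), we obtain
\[
n\int_\Delta e^{(1-\eps)c^\delta_n}d\nu_x\le e^{-\eps\omega_n}\frac{(\theta_k\vee1)^{-2\eps}}{\theta_k\wedge1}.
\]
The sum over $k$ of the last fraction is at most $2/\theta+(1-2^{-2\eps})^{-1}$.
\end{proof}

Next we treat the small steps. Let $r_n=\ell/s\ge h$, and note that
\begin{equation}\label{scales}
r_n^{-2}=\kappa s/n,\qquad(\ell r_n)^{-1}=\kappa/n,\qquad s/n\to0 .
\end{equation}
For $v\in\R^d$ define
\[
H_n(x,v)=\log\int_{|y|\le r_n}e^{\langle v,y\rangle/r_n}\mu_x(dy),\qquad
\mu_{x,v}(dy)=1_{\{|y|\le r_n\}}e^{\langle v,y\rangle/r_n-H_n(x,v)}\mu_x(dy).
\]

\begin{lemma}\label{small}
Uniformly for $x\in U$ and bounded $v$,
\begin{equation}\label{s1}
H_n(x,v)=\frac{\kappa s}{n}\Big[\frac12\langle v,A(x)v\rangle+o(1)\Big],\qquad
\frac1\ell\int y\,\mu_{x,v}(dy)=\frac\kappa n\big[A(x)v+o(1)\big],
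\end{equation}
and $\mu_{x,v}$ has bounded second moments. Uniformly for $\alpha\in\mathcal A$, $t\in[0,1]$ and all points $\xi_i\in B(X^0(\tau_i),\rho_n)$,
\begin{equation}\label{s2}
\sum_{i<n}H_n(\xi_i,\alpha(\tau_i))=s\,[Q_n(\alpha)+o(1)],\qquad
\frac1\ell\sum_{\tau_i\le t}\int y\,\mu_{\xi_i,\alpha(\tau_i)}(dy)=g^\alpha(t)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
As $r\to\infty$, uniformly on $U$,
\[
r^{2-k}\int_{|y|>r}|y|^k\mu_x(dy)\to0\quad(k=0,1,2),\qquad\frac1r\int_{|y|\le r}|y|^3\mu_x(dy)\to0 .
\]
For the last limit, split the integral at $|y|=\sqrt r$. Since $\mu_x$ is centered, Taylor's formula and (\ref{scales}) give (\ref{s1}). The density of $\mu_{x,v}$ with respect to $\mu_x$ is bounded, and so are its second moments.

Let $o_n(t)$ be the oscillation of $A$ on the open ball of radius $2\rho_n$ about $X^0(t)$. It is bounded and tends to zero for a.e.\ $t$. For $t\in[i/n,(i+1)/n]$ we have $|A(\xi_i)-\sigma(t)^2|\le o_n(t)$. Also, $\alpha$ is a.e.\ equal to $\alpha(\tau_i)$ on all but at most $p$ of these intervals. Summing (\ref{s1}) and using bounded convergence gives (\ref{s2}).
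\end{proof}

We can now prove Theorem \ref{key}. The exponential in its statement is a product of $n$ factors, one for each step. Given the past, the $i$th factor has expectation
\[
e^{H_n(\xi_i,\alpha(\tau_i))}+\int_{|z|>1/s}e^{(1-\eps)c^\delta_n(\xi_i,z)}\nu_{\xi_i}(dz).
\]
By (\ref{c3}) with $\theta=1/s$, the integral is $o(s/n)$ uniformly. In particular $S<\infty$ a.s. The conditional expectation therefore equals $\exp\{H_n(\xi_i,\alpha(\tau_i))+o(s/n)\}$. By (\ref{s2}), the product of these $n$ conditional expectations is at most $\exp\{s[Q_n(\alpha)+o(1)]\}$, with a deterministic $o(1)$. Dividing each factor by its conditional expectation produces a product of mean one, and the theorem follows.\qed

\section{Laplace Upper Bound}

In this section we prove (\ref{upper}), which bounds $\E\,e^{-sF(Z^n)}$ from above. The two lemmas are also used in the next section. Total variation is denoted by $\Var$.

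\begin{lemma}\label{maps}
The paths $m$ and $\Gamma_nm$ have the same jumps, $\Gamma_n0=0$, and
\begin{gather}
\|\Gamma_nm-\Gamma_nm'\|\le e^{K_b}\|m-m'\|,\qquad\|m\|\le(1+K_b)\|\Gamma_nm\|,\label{m1}\\
d_J(\Gamma_nm,\Gamma_nm')\le C(1+\Var m)\,d_J(m,m'),\label{m2}
\end{gather}
where $C$ depends only on $K_b$. In Construction \ref{con}, $|F(Z^n)-F(\Gamma_nM)|$ is bounded by a deterministic sequence that tends to zero.
\end{lemma}

\begin{proof}
The assertions up to (\ref{m1}) follow from (\ref{gam}) and Gronwall's inequality.

For (\ref{m2}), suppose that $\|m\circ\lambda-m'\|\le\eps$ and $\|\lambda-\mathrm{id}\|\le\eps$. The quantity $|m(\lambda(t))-m(t)|$ is at most the variation of $m$ on $[t-\eps,t+\eps]$. Hence $\int_0^1|m-m'|\,dt\le\eps(1+2\Var m)$. Put $\psi=\Gamma_nm-m$ and $\psi'=\Gamma_nm'-m'$. Gronwall's inequality gives
\[
\|\psi-\psi'\|\le K_be^{K_b}\eps(1+2\Var m).
\]
Moreover $\psi$ is Lipschitz with constant $K_be^{K_b}\Var m$. Thus
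\[
\|(\Gamma_nm)\circ\lambda-\Gamma_nm'\|\le\eps+\|\psi\circ\lambda-\psi\|+\|\psi-\psi'\|\le C\eps(1+\Var m).
\]

Finally, the values $Y_i=Y^n(i/n)$ satisfy $Y_{i+1}=Y_i+n^{-1}\beta_n(i/n,Y_i)+\zeta_i$. For $|r-i/n|\le1/(2n)$ we have $|\beta_n(r,y)-\beta_n(i/n,y)|\le K_b^2/\ell$. It follows that $Z^n=\Gamma_n(M+e)$ with $\|e\|\le C(1+\|Z^n\|)/\ell$. Now use (\ref{m1}). If $\|Z^n\|\le2R$, the paths $Z^n$ and $\Gamma_nM$ are uniformly close. Otherwise both have norm greater than $R$, and $F$ takes the same value on them.
\end{proof}

So we may replace $F(Z^n)$ by $\Phi_n(M)$, where $\Phi_n=F\circ\Gamma_n$. For $g\in\mathcal D$ put
\[
\osc_p(g)=\max_k\sup_{t\in I_k}\big|g(t)-g(\tfrac{k-1}p)\big|,\qquad
\Psi_n(g)=\max_{\alpha\in\mathcal A}\Big[\int\langle\alpha,dg\rangle-Q_n(\alpha)\Big]\ge0 .
\]
The path $g^\alpha$ equals $\int_0^\cdot\sigma u$ with $u=\kappa\sigma\alpha$, and this $u$ has cost $Q_n(\alpha)$. The next lemma needs no nondegeneracy of $\sigma$.

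\begin{lemma}\label{gauss}
Let $L,\eps>0$, $p\ge2LK_A/\eps^2$ and $K=\sqrt p\,L/\eps$. If $\osc_p(g)\le\eps$ and $\Psi_n(g)\le L$, then there is $\alpha\in\mathcal A$ with $Q_n(\alpha)\le\Psi_n(g)$ and $\|g-g^\alpha\|\le3\eps$.
\end{lemma}

\begin{proof}
Let $\alpha$ attain the maximum. The gradient of the maximized function at $\alpha$ is the vector $v\in\R^{pd}$ of increments of $g-g^\alpha$. Since $\mathcal A$ is a ball of radius $K$, optimality gives $\langle\alpha,v\rangle=K|v|$. Also $\int\langle\alpha,dg^\alpha\rangle=2Q_n(\alpha)$. Hence
\[
\Psi_n(g)=Q_n(\alpha)+K|v| .
\]
At the points $k/p$ we get $|g-g^\alpha|\le\sqrt p\,|v|\le\eps$. By the Cauchy--Schwarz inequality, $\osc_p(g^\alpha)\le(2K_AQ_n(\alpha)/p)^{1/2}\le\eps$.
\end{proof}

Fix $\eps\in(0,1)$, and let $e$ be a coordinate vector or its negative. By (\ref{s1}) and $\mu_x(|y|>r_n)=o(s/n)$, for fixed $\lambda>0$ the conditional expectation of $\exp\{s\lambda\langle e,\zeta_i\rangle1_{\{|\zeta_i|\le1/s\}}\}$ is at most $\exp\{(K_A\lambda^2+1)s/n\}$. Each $I_k$ contains at most $2n/p$ of the $\tau_i$. The maximal inequality for nonnegative supermartingales gives
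\[
P(\osc_p(G)>\eps)\le2dp\,\exp\Big\{-s\Big[\frac{\lambda\eps}d-\frac{2(K_A\lambda^2+1)}p\Big]\Big\}.
\]
Take $\lambda=d(L+2)/\eps$. Then take $p$ so large that this bound is eventually at most $e^{-sL}$ and that Lemma \ref{gauss} applies, with $K$ as in that lemma. Let $\mathcal E=\{\osc_p(G)\le\eps\}$.

On $\mathcal E$, the function maximized in $\Psi_n(G)$ is Lipschitz in $\alpha$, with a deterministic constant independent of $n$. The maximum is therefore attained, up to $\eps$, on a fixed finite subset of $\mathcal A$. Theorem \ref{key} yields
\begin{equation}\label{u1}
\E\big[1_{\mathcal E}\,e^{s\Psi_n(G)+(1-\eps)S}\big]\le e^{s(\eps+o(1))}.
\end{equation}

We claim that, on $\mathcal E$,
\begin{equation}\label{u2}
\Phi_n(M)+\Psi_n(G)+(1-\eps)S/s\ \ge\ (1-\eps)\underline V^\delta_n(F)-w_F(3e^{K_b}\eps).
\end{equation}
All terms on the left are nonnegative, so this is clear if $\Psi_n(G)>L$. Otherwise take $\alpha$ from Lemma \ref{gauss}. Form the control $\pi$ with $u=\kappa\sigma\alpha$ whose jumps are the $\zeta_i$ with $|\zeta_i|>1/s$, placed at the times $\tau_i$. Then $\|m_\pi-M\|\le3\eps$, and the cost of $\pi$ in $\underline V^\delta_n$ is at most $\Psi_n(G)+S/s$. By (\ref{m1}),
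\[
\underline V^\delta_n(F)\le\Phi_n(M)+w_F(3e^{K_b}\eps)+\Psi_n(G)+S/s .
\]
Multiplying by $1-\eps$ gives (\ref{u2}).

From (\ref{u1}) and (\ref{u2}),
\[
\E\,e^{-s\Phi_n(M)}\le e^{-sL}+\exp\Big\{-s\big[\underline V^\delta_n(F)-\eps L-w_F(3e^{K_b}\eps)-\eps-o(1)\big]\Big\}.
\]
Since $\underline V^\delta_n(F)\le L$ and $\eps$ is arbitrary, (\ref{upper}) follows.

\section{Laplace Lower Bound}

We turn to (\ref{lower}). Choose a control that is optimal for $\overline V^{\delta,\rho}_n(F)$ to within $1/n$. Its cost is at most $L'=L+1$. Write $\bar c_k$ for the supremum of $c^\delta_n(x,z_k)$ over $B(X^0(t_k),\rho)$, and put $\theta_k=|z_k|\wedge1$. By (\ref{c1}), (\ref{c2}) with $E=O$, and $s\le s_*$,
\begin{equation}\label{l1}
N\le L's/\omega_n=o(s),\qquad\sum_k\theta_k\le C_1:=4L' .
\end{equation}
Delete the jumps with $|z_k|\le2/s$. This does not increase the cost, and it changes $m_\pi$ by at most $2L'/\omega_n$. The resulting control, still called $\pi$, is optimal to within $o(1)$. The balls $B_k=B(z_k,\delta|z_k|)$ now lie in $\{|z|>1/s\}$.

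Fix small $\eps,\eta>0$. The path $g=\int_0^\cdot\sigma u$ satisfies
\begin{equation}\label{l2}
|g(t)-g(t')|\le(2L'K_A|t-t'|)^{1/2},\qquad\Psi_n(g)\le\frac1{2\kappa}\int_0^1|u|^2dt\le L'.
\end{equation}
The second bound uses $\langle\alpha,\sigma u\rangle-\frac\kappa2|\sigma\alpha|^2\le|u|^2/(2\kappa)$. Apply Lemma \ref{gauss} with $L'$ in place of $L$. It gives $\alpha$, in a set $\mathcal A$ that does not depend on $n$, with
\begin{equation}\label{l3}
\|g-g^\alpha\|\le3\eps,\qquad Q_n(\alpha)\le\frac1{2\kappa}\int_0^1|u|^2dt .
\end{equation}

We give the $k$th jump the window
\[
J_k=\Big\{i:\ \tau_i-(1-\eta)t_k\in\Big(\frac\eta{C_1}\sum_{l<k}\theta_l,\ \frac\eta{C_1}\sum_{l\le k}\theta_l\Big]\Big\}.
\]
By (\ref{l1}), the windows are disjoint and in increasing order, and $|\tau_i-t_k|\le\eta$ for $i\in J_k$. Since $n\theta_k\ge na^2=h^2\to\infty$,
\begin{equation}\label{l4}
\#J_k\ge\frac{\eta\, n\theta_k}{2C_1}.
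\end{equation}
We take $\eta$ so small that $K_b\eta\le\rho/2$. For $i\in J_k$ we then have $\xi_i\in B(X^0(t_k),\rho)$, and hence
\begin{equation}\label{l5}
\nu_{\xi_i}(B_k)\ge\frac{e^{-\bar c_k}}{n\theta_k}.
\end{equation}

For $\mathbf i=(i_1,\dots,i_N)\in J_1\times\dots\times J_N$, let $\mathcal E_{\mathbf i}$ be the event that $\zeta_{i_k}\in B_k$ for every $k$ and $|\zeta_i|\le1/s$ for all other $i$. These events are disjoint. Define a law $P_{\mathbf i}$ for the noises one step at a time. At step $i_k$, draw $\zeta_{i_k}$ from $\nu_{\xi_{i_k}}$ conditioned on $B_k$. At any other step $i$, draw $\upsilon_i$ from $\mu_{\xi_i,\alpha(\tau_i)}$. Then $P_{\mathbf i}$ is carried by $\mathcal E_{\mathbf i}$, and the restriction of $P$ to $\mathcal E_{\mathbf i}$ has density
\begin{equation}\label{l6}
\prod_k\nu_{\xi_{i_k}}(B_k)\cdot\exp\Big\{-s\int\langle\alpha,dG\rangle+\sum_{i\notin\mathbf i}H_n(\xi_i,\alpha(\tau_i))\Big\}
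\end{equation}
with respect to $P_{\mathbf i}$.

By Lemma \ref{small} and $N/n\to0$, the compensator of $G$ under $P_{\mathbf i}$ is $g^\alpha+o(1)$, uniformly. The martingale part has second moment $O(n/\ell^2)=O(a^2)$. By Doob's inequality there is $\eta_n\to0$, independent of $\mathbf i$, such that
\[
\mathcal E'_{\mathbf i}=\mathcal E_{\mathbf i}\cap\{\|G-g^\alpha\|\le\eta_n\}
\]
has $P_{\mathbf i}$-probability at least $1/2$. On this event $\int\langle\alpha,dG\rangle=2Q_n(\alpha)+o(1)$, and the sum in (\ref{l6}) is $s[Q_n(\alpha)+o(1)]$. Combining (\ref{l4})--(\ref{l6}),
\begin{equation}\label{l7}
P\Big(\bigcup_{\mathbf i}\mathcal E'_{\mathbf i}\Big)\ge\frac12\Big(\frac\eta{2C_1}\Big)^N\exp\Big\{-s[Q_n(\alpha)+o(1)]-\sum_k\bar c_k\Big\}.
\end{equation}
The factor in front of the exponential is $e^{-o(s)}$, by (\ref{l1}).

It remains to compare $\Phi_n(M)$ with $\Phi_n(m_\pi)$ on $\mathcal E'_{\mathbf i}$. If some $|z_k|>4R$, then both $\Gamma_nM$ and $\Gamma_nm_\pi$ have a jump larger than $2R$. Both then have norm greater than $R$, and $\Phi_n(M)=\Phi_n(m_\pi)$.

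Otherwise $|z_k|\le4R\theta_k$ for all $k$, and so $\Var m_\pi\le C_2:=4RC_1+(2L'K_A)^{1/2}$. Let $\lambda$ be the piecewise linear time change with $\lambda(\tau_{i_k})=t_k$. Then $\|\lambda-\mathrm{id}\|\le\eta$, and by (\ref{l2}) and (\ref{l3}),
\[
\|M-m_\pi\circ\lambda\|\le\eta_n+3\eps+(2L'K_A\eta)^{1/2}+C_2\delta .
\]
If $\eps$ and $\eta$ are small enough, this gives $d_J(M,m_\pi)\le2C_2\delta$. By (\ref{m2}), in both cases
\[
\Phi_n(M)\le\Phi_n(m_\pi)+w_F(C_F\delta),\qquad C_F=2C(1+C_2)C_2 .
\]
Together with (\ref{l3}) and (\ref{l7}), this proves (\ref{lower}).

\section{Proofs of the Main Results}

The arguments of Sections 3--5 never compare different values of $n$. They therefore apply along subsequences, as do Theorems \ref{main} and \ref{crit}(a).

We first translate Condition \ref{tail} into a statement about costs. We have
\[
c^\delta_n(x,z)=-\log f_\delta(x,\ell z)+\log\frac{|z|^2}{a^2(|z|\wedge1)},
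\]
and the last term is nonnegative for $|z|\ge a^2$. Fix $\delta\le1/4$ and the corresponding $\rho$. Since $\ell|z|\ge h\ge1/\rho$, for all $x,x'\in B(X^0(t),\rho)$ and $|z|\ge a^2$,
\begin{equation}\label{alt}
\text{either}\quad c^\delta_n(x,z)\ge\rho\ell|z|\qquad\text{or}\qquad c^{2\delta}_n(x',z)\le(1+\delta)\,c^\delta_n(x,z).
\end{equation}

\begin{lemma}\label{cheap}
Assume Conditions \ref{basic} and \ref{tail}. Fix $r>0$, $K_0<\infty$ and $\delta\in(0,1/4]$. For every large $n$ with $j_O\le K_0a^{-2}$, there is a control with $u=0$ and $N$ equal jumps $z$ such that
\[
N|z|\ge r,\qquad\sum_kc^{2\delta}_n(X^0(t_k),z)\le5(r+1)j_O .
\]
For this $z$ and $N$, the jump times can be taken in an arbitrarily short interval.
\end{lemma}

\begin{proof}
Choose $\theta\in[a^2,1]$ and $x=X^0(t)$ with $n\theta\,\nu_x(|z|\ge\theta)\ge e^{-2\theta j_O}$. With $\eps=1/2$, the right side of (\ref{c3}) is at most $1$. Hence some $z$ with $|z|\ge\theta$ satisfies
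\[
c^\delta_n(x,z)\le4\theta j_O\le4j_O(|z|\wedge1).
\]
This is at most $4K_0\ell|z|/h<\rho\ell|z|$, so the second alternative in (\ref{alt}) holds. Thus $c^{2\delta}_n(X^0(t'),z)\le5j_O(|z|\wedge1)$ for all $t'$ near $t$. Take $N=\lceil r/(|z|\wedge1)\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider a control of cost at most $L+1$ in $V^\delta_n$ or $\underline V^\delta_n$. Its jumps whose unnormalized cost is at least $\rho\ell|z_k|$ have total size at most
\[
\frac{(L+1)s}{\rho\ell}\le\frac{L+1}{\rho h}\to0 .
\]
Deleting them and applying (\ref{alt}) to the others gives, by (\ref{m1}),
\[
\overline V^{2\delta,\rho}_n(F)\le(1+\delta)V^\delta_n(F)+o(1),\qquad
V^{2\delta}_n(F)\le(1+\delta)\underline V^\delta_n(F)+o(1).
\]
Use the first inequality with (\ref{lower}). Use the second, with $\delta/2$ in place of $\delta$, with (\ref{upper}). The result is
\[
\limsup_{n\to\infty}|W_n(F)-V^\delta_n(F)|\le\delta L+w_F(2C_F\delta),
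\]
which proves (\ref{formula}).

For the last assertion, take $s=s_*$ and note that $\|Y^n\|=\|Z^n\|$. By (\ref{m1}) and (\ref{c2}), every control with $\|\Gamma_nm_\pi\|\ge r/2$ has cost at least some $c(r)>0$. Applying (\ref{formula}) to $F(\phi)=\min\{1,(2-2\|\phi\|/r)^+\}$ gives $P(\|Y^n\|\ge r)\le e^{-cs}$ for some $c>0$.

Conversely, there is a control with $\|m_\pi\|\ge(1+K_b)(r+1)$ whose cost is at most a constant $C(r)$ independent of $\delta$. It comes from Lemma \ref{cheap} when $s=j_O$, and from a fixed $u$ when $s=a^{-2}$. For this control $\|\Gamma_nm_\pi\|\ge r+1$. Take $F(\phi)=L\min\{1,(r+1-\|\phi\|)^+\}$ with $L>C(r)$. Then (\ref{formula}) and
\[
\E\,e^{-sF(Z^n)}\le e^{-sL}+P(\|Y^n\|\ge r)
\]
give the matching lower bound.
\end{proof}

\begin{lemma}\label{drift}
Every subsequence has a further subsequence along which (D) holds. Under (D), the limit is $\int_0^t\beta(r,y)dr$, where $\beta$ is measurable, $K_b$-Lipschitz in $y$, and $\beta(r,0)=0$. Moreover $\|\Gamma_nm-\Gamma m\|\to0$, uniformly on sets where $\Var m$ is bounded.
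\end{lemma}

\begin{proof}
The functions $B_n(t,y)=\int_0^t\beta_n(r,y)dr$ are uniformly Lipschitz on bounded sets. This gives the first claim, and shows that under (D) they converge locally uniformly to some $B$. The limit satisfies $B(t,0)=0$ and
\[
|B(t,y)-B(t',y)-B(t,y')+B(t',y')|\le K_b|t-t'||y-y'| .
\]
Differentiating in $t$ for rational $y$ and extending by continuity gives $\beta$.

If $\Var m$ is bounded, then $\phi=\Gamma m$ has variation at most a constant $C'$. Replacing $\phi$ by $\phi((k-1)/p)$ on $I_k$ shows that $e(t)=\int_0^t(\beta-\beta_n)(r,\phi(r))dr$ satisfies
\[
\|e\|\le\frac{2K_bC'}p+2p\sup_{t,\,|y|\le C'}|B_n(t,y)-B(t,y)| .
\]
Since $\phi=\Gamma_n(m+e)$, the last claim follows from (\ref{m1}) on letting $n\to\infty$ and then $p\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
(a) Take $s=a^{-2}$, which equals $s_*$ for large $n$. Let $V^0_n(F)$ be the infimum (\ref{Vdef}) restricted to controls without jumps. Then $\overline V^{\delta,\rho}_n\le V^0_n$, so (\ref{lower}) gives $W_n\le V^0_n+o(1)$. By (\ref{c2}), the jumps of a control of bounded cost have total size $o(1)$. This holds in $\underline V^\delta_n$ under (G$_U$), and in $V^\delta_n$ under (G$_O$). Hence (\ref{upper}) in the first case, and (\ref{formula}) in the second, gives $W_n\ge V^0_n-o(1)$. By Lemma \ref{drift},
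\begin{equation}\label{lap}
W_n(F)\to\inf_\phi\{F(\phi)+I_\beta(\phi)\},\qquad F\in\mathcal F .
\end{equation}

The set $\mathcal K_r=\{I_\beta\le r\}$ is compact in $C([0,1]:\R^d)$, being the image under $\Gamma$ of the compact set $\{\int_0^\cdot\sigma u:\frac12\int|u|^2\le r\}$. Apply (\ref{lap}) to $L\min\{1,d_J(\cdot,\phi)/\eps\}$ with $L>I_\beta(\phi)$, and to $r(1-d_J(\cdot,\mathcal K_r)/\eps)^+$. This gives
\begin{align*}
\liminf_{n\to\infty}a^2\log P(d_J(Z^n,\phi)<\eps)&\ge-I_\beta(\phi),\\
\limsup_{n\to\infty}a^2\log P(d_J(Z^n,\mathcal K_r)\ge\eps)&\le-r .
\end{align*}
Let $w$ be a common modulus of continuity for $\mathcal K_r$. If $\phi\in\mathcal K_r$ and $d_J(Z^n,\phi)<\eps$, then $\|Y^n-\phi\|\le\eps+w(\eps)+w(1/n)$. So the two bounds hold, for every $\eps>0$, with $Y^n$ and the uniform distance. The first is the lower bound for open sets. The second gives the upper bound for closed sets, because a closed set that misses $\mathcal K_r$ is at positive distance from it.

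(b) Put
\[
\Omega_K(\phi)=\sup_{t,t'}\big(|\phi(t)-\phi(t')|-K|t-t'|\big).
\]
The closed set $\{\Omega_K\ge1/2\}$ misses any given compact subset of $C([0,1]:\R^d)$ once $K$ is large. The MDP therefore implies
\begin{equation}\label{tight}
\lim_{K\to\infty}\limsup_{n\to\infty}a^2\log P(\Omega_K(Y^n)\ge1/2)=-\infty .
\end{equation}
Suppose that $j_O\le K_0a^{-2}$ along a subsequence, and take $s=j_O$ along it. The function $\Omega_K$ is Lipschitz for $d_J$, and $\Omega_K(\phi)\ge\|\phi\|-K$. Hence $F=21\min\{1,(2-\Omega_K)^+\}$ belongs to $\mathcal F$. Take the control of Lemma \ref{cheap} with $r=3$, on an interval so short that $\Omega_K(\Gamma_nm_\pi)\ge2$. It shows that $V^{2\delta}_n(F)\le20$. By (\ref{formula}), for large $n$ in the subsequence,
\[
P(\Omega_K(Z^n)\ge1)\ge\E\,e^{-sF(Z^n)}-e^{-21s}\ge e^{-21s}\ge e^{-21K_0/a^2}.
\]
Since $\Omega_K(Y^n)\ge\Omega_K(Z^n)-K/n$ and $K$ is arbitrary, this contradicts (\ref{tight}). So (G$_O$) holds.

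Now let $\sigma$ be invertible a.e., and let $\beta,\beta'$ be two subsequential limits as in Lemma \ref{drift}. By part (a) and the uniqueness of rate functions, $I_\beta=I_{\beta'}$. The paths $\int_0^\cdot\sigma u$ are dense among continuous paths vanishing at $0$, and $\Gamma$ is a homeomorphism of that space. So for $t_0\in(0,1)$, the values $y=\phi(t_0)$ of paths with $I_\beta(\phi)<\infty$ are dense in $\R^d$.

Among the paths that agree with such a $\phi$ on $[0,t_0]$, the unique minimizer of $I_\beta$ is the one that solves $\dot\psi=\beta(t,\psi)$ on $[t_0,1]$. The same holds for $\beta'$. The two equations therefore have the same solution from $(t_0,y)$, for a dense set of $y$ and so for all $y$. This solution is Lipschitz, whence
\[
\int_{t_0}^t(\beta-\beta')(r,y)\,dr=O\big((t-t_0)^2\big)\qquad\text{as }t\downarrow t_0 .
\]
Thus the Lipschitz function $t\mapsto\int_0^t(\beta-\beta')(r,y)dr$ has right derivative zero on $(0,1)$, and vanishes. All subsequential limits coincide, which is (D).
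\end{proof}

\begin{proof}[Proof of Proposition \ref{ledoux}]
Taking $\theta=1$ shows that (G$_E$) always implies (\ref{L}). We will also use that $r=\theta\ell$ satisfies $n\theta=hr\le r^2$ when $\theta\ge a^2$.

(a) Assume (\ref{L}) and fix $K>4$. There is $m_0$ such that
\[
mT_E(\ell(m))\le e^{-K\ell(m)/h(m)}\qquad\text{for }m\ge m_0 .
\]
Let $n\ge m_0$ be so large that $h(n)\ge\ell(m_0)$, and let $r=\theta\ell(n)\in[h(n),\ell(n)]$. Let $m$ be the largest index in $[m_0,n]$ with $\ell(m)\le r$. Then $r\le2\ell(m)$. Indeed, either $m=n$, or $r<\ell(m+1)=(m+1)/h(m+1)\le2\ell(m)$.

Put $v=\ell(m)/h(m)$. Then $\ell(m)^2=mv$ and $v\ge r/(2h(n))=\theta/(2a(n)^2)$. Hence
\[
n\theta T_E(r)\le4v\,mT_E(\ell(m))\le4ve^{-Kv}\le e^{-(K-4)v}.
\]
It follows that $a(n)^2j_E(n)\ge(K-4)/2$, and $K$ is arbitrary.

(b) An exponential bound gives $n\theta T_E(r)\le e^{-\lambda r/2}$ for $r=\theta\ell\ge h$. So $a^2j_E\ge\lambda h/2\to\infty$. If there is no such bound, choose an increasing sequence $r_k\ge k^2$ with $T_E(r_k)\ge e^{-r_k/k}$. Put $n_k=\lfloor kr_k\rfloor$ and $h(n)=k$ for $n_k\le n<n_{k+1}$. This is an admissible scaling. At $n=n_k$ we have $\ell\le r_k$ and $a^2\log(nT_E(\ell))\ge-kr_k/n_k\to-1$, so (\ref{L}) fails.
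\end{proof}

\begin{proof}[Proof of Corollary \ref{unif}]
Sufficiency follows from Proposition \ref{ledoux}(a) and Theorem \ref{crit}(a). For necessity, Markov's inequality gives $T_E(\ell)\le n^{-1-\eps/2}$ for large $n$, and hence $nT_E(\ell)\le T_E(\ell)^{\eps/(2+\eps)}$. If (\ref{L}) fails, there are therefore $K_0<\infty$ and a convergent sequence $x^n_0\in E$ such that
\[
P\big(|Y^n(1/n)|\ge1\big)=\mu_{x^n_0}(|y|\ge\ell)\ge e^{-K_0/a^2}
\]
for infinitely many $n$. This contradicts (\ref{tight}), which is a consequence of the MDP alone.
\end{proof}

\begin{proof}[Proof of Corollary \ref{weib}]
We first check Condition \ref{tail}. Fix $\delta\le1/4$ and $\eps>0$. Choose $\delta'\le\delta/2$ so that, with $\delta'$ in place of $\delta$, the ratio in (\ref{wb}) is within $\eps$ of $1$ for large $|y|$. Cover $B(y,\delta|y|)$ by a bounded number of balls $B(y',\delta'|y'|)$ with centers in it. They all lie in $B(y,2\delta|y|)$. If $y'$ is the center of the one with the largest $\mu_x$-mass, then for large $|y|$
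\[
-\log f_\delta(x,y)\ge(1-2\eps)q(x,y'),\qquad-\log f_{2\delta}(x',y)\le(1+\eps)q(x',y').
\]
For $x'$ close to $x$ we have $q(x',y')\le(1+\eps)q(x,y')$. Taking $\eps$ small gives the condition.

Covering dyadic shells by such balls gives $T_U(r)\le e^{-cr^\gamma}$ for some $c>0$ and all large $r$. Since $n\theta\le(\theta\ell)^2$, it follows that $j_U\ge c\ell^\gamma/2$. The case $\chi=\infty$ is now Theorem \ref{crit}(a).

If $\chi<\infty$, then $s=\ell^\gamma$ is $O(s_*)$ and $sa^2\to\chi$. For $|z|\ge a^2$ we have $1\le n(|z|\wedge1)\le(\ell|z|)^2$ and $\ell|z|\ge h$. So (\ref{wb}) gives
\[
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\ \sup_{x\in U,\,|z|\ge a^2}\Big|\frac{c^\delta_n(x,z)}{s\,q(x,z)}-1\Big|=0 .
\]
Replace $u$ by $\sqrt{sa^2}\,u$ in (\ref{Vdef}). Controls of bounded cost have bounded variation, because $\sum|z_k|\le(\sum|z_k|^\gamma)^{1/\gamma}$. Every fixed control satisfies $|z_k|\ge a^2$ for large $n$. Lemma \ref{drift} and (\ref{formula}) now give the result for $F\in\mathcal F$.

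For a general $F$ with $0\le F\le L$, choose $R$ so that every control of cost at most $L+1$ in the limit problem has $\|\Gamma m\|\le R$. Put $\psi(\phi)=\min\{1,(\|\phi\|-R)^+\}$. Then
\[
(1-\psi)F\le F\le(1-\psi)F+L\psi .
\]
The outer functions belong to $\mathcal F$, and the infimum in the corollary is the same for all three.
\end{proof}

\end{document}
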